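\documentclass[11pt,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sizeable tensor modes from subplanckian inflation with dimension-four couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one non-minimally coupled scalar, with a canonical kinetic term and no
operator of dimension higher than four, can produce any tensor-to-scalar ratio
$0<r\le 1/4$ while its Jordan-frame value stays arbitrarily far below the Planck mass.
The spectral index $0.9\le n_s\le1$, the scalar amplitude and the number of e-folds can
be prescribed at the same time. For $r>12(1-n_s)^2$, that is for $r\gtrsim0.01$, this is
achieved in induced gravity with a non-negative quartic potential, which the data and the
coupling determine uniquely. The predictions are stable under the whole tower of
Planck-suppressed two-derivative and potential operators, and the field range decreases
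with the coupling at the fastest possible rate. Spectra are taken at first order in slow
roll, and the e-folds may be counted in slow roll or on the exact background.
\end{abstract}

\maketitle

\section{Introduction}

Measurements of the microwave background now give $r<0.036$ \cite{BK}, with
$n_s=0.9649\pm0.0042$ from Planck \cite{Planck} and $n_s=0.9743\pm0.0034$ once ACT and
BAO data are added \cite{ACT}. Tensor modes near the present limit would have strong
consequences for model building. In Einstein gravity, a slowly rolling inflaton covers
$\sqrt{r/8}$ reduced Planck masses per e-fold, so that $r\gtrsim0.01$ points to a
transplanckian excursion \cite{Lyth,BG,Yang}. Infinitely many Planck-suppressed operators
then have to be controlled.

Barenboim and Vives \cite{BV} proposed that this excursion may be the Einstein-frame image
of a subplanckian motion in a non-minimally coupled theory. They supported the idea with
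three examples aimed at $r\sim0.1$--$0.2$. These examples use non-polynomial potentials or
a fractional power of the curvature. The field is smaller, but infinitely many couplings
are still fixed by hand.

Other constructions divide into two groups. In the first, the Lagrangian is simple but $r$
is small. Induced gravity \cite{Zee} with a symmetry-breaking potential, and a linear
coupling to the curvature with a quadratic potential, have subplanckian fields and a
Planckian cutoff, and predict $r\simeq0.003$ \cite{KMR,GL,PS}. In the second group, $r$ is
raised by a further ingredient. This can be a non-canonical kinetic term
\cite{Lee,KLR}, a modified K\"ahler potential \cite{Pallis}, higher-derivative
interactions \cite{Kunimitsu}, logarithms generated by other fields
\cite{critical,KRR}, or an $R^{3/2}$ term \cite{IKPV}. Ref.~\cite{IKPV} also studies
deformations of the Starobinsky potential in powers of $e^{-\sqrt{2/3}\,\phi}$, which
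resemble the Einstein-frame form of our models. With minimal coupling, a numerical scan
shows that a general quartic potential covers the allowed values of $n_s$ and $r$, but
sizeable $r$ needs transplanckian fields \cite{DX}.

Here we show that no further ingredient is needed. A quartic potential that includes its
odd terms, with a coupling $\xi\theta^2R$ or $\xi\theta R$, realises any amplitude, tilt,
tensor-to-scalar ratio and number of e-folds in a range much wider than the observed one.
The field can be made as small as we wish, and the Planck-suppressed operators then need
no tuning. As in the numerical work of Ref.~\cite{BB} on minimally coupled polynomials, we
fix the lowest Taylor coefficients at horizon exit and use the remaining freedom to fix the
duration of inflation. The new step is a proof that this can always be done and, in induced
gravity, in only one way.

Section \ref{sec:frames} collects the relations between the two frames and derives a lower
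bound on the Jordan-frame excursion. Section \ref{sec:models} states and proves the main
result, and gives examples. We conclude in section \ref{sec:concl}.

\section{Field ranges in non-minimally coupled theories}
\label{sec:frames}

We set the reduced Planck mass to one and use the signature $(-,+,+,+)$. The Jordan-frame
Lagrangian is
\begin{equation}
\mathcal L=\sqrt{-g}\left[\tfrac12F(\theta)R-\tfrac12(\partial\theta)^2-V(\theta)\right],
\end{equation}
with a vacuum at $\theta=v$, where $F=1$ and $V=V'=0$. The metric $Fg_{\mu\nu}$ obeys
Einstein's equations, with a canonical scalar $\phi$ and a potential $U$ given by
\begin{equation}
\label{frames}
\left(\frac{d\phi}{d\theta}\right)^2=\frac1F+\frac32\frac{F'^2}{F^2},
\qquad U=\frac{V}{F^2}.
\end{equation}
A star denotes the moment at which the pivot scale leaves the horizon. We choose
$\phi_*=0$, let $\phi$ grow towards the vacuum, and define the slope $f=-d\ln U/d\phi$.
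Throughout, the amplitude, ratio, tilt and running are given by the usual leading-order
expressions
\begin{equation}
\label{obs}
A_s=\frac{U}{12\pi^2f^2},\qquad r=8f^2,\qquad
\delta\equiv1-n_s=f^2+2f_\phi,\qquad \alpha_s=-2f\,(ff_\phi+f_{\phi\phi}),
\end{equation}
evaluated at the pivot.

Let $w=d\phi/dn$, where $n$ counts Einstein-frame e-folds from the pivot. We treat two
descriptions of the background together:
\begin{equation}
\label{eom}
\text{slow roll:}\quad w=f;\qquad\qquad
\text{exact:}\quad \frac{dw}{dn}=\left(3-\frac{w^2}{2}\right)(f-w),\quad w_*=f_*.
\end{equation}
The second is equivalent to the Friedmann and Klein--Gordon equations, with
$U=(3-w^2/2)H^2$ and $d\ln H/dn=-w^2/2$. Inflation ends when $w=\sqrt2$. We call a model
\emph{admissible} if $w$ stays positive until it reaches $\sqrt2$, at a finite value $n=N$.

How small can the Jordan-frame excursion be? Let $\Delta\phi$ be the Einstein-frame
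distance between $\theta_*$ and $v$. On that interval define
\begin{equation}
\bar\xi=\max\frac{F'^2}{4F},\qquad \ell=\int\frac{|d\theta|}{\sqrt F}.
\end{equation}
Here $\bar\xi$ measures the strength of the coupling, and $\ell$ is the excursion in units
of the local Planck mass. With $y=\sqrt F$, Eq.~(\ref{frames}) reads
$|d\phi|=\sqrt{1+6y'^2}\,|d\theta|/y$, and $y'^2\le\bar\xi$. For every positive $C^1$
function $F$ with $\bar\xi>0$ we therefore have
\begin{equation}
\label{lower}
\ell\ge\frac{\Delta\phi}{\sqrt{1+6\bar\xi}},\qquad
|\theta_*-v|\ge\frac{1-e^{-\Delta\phi/\sqrt{6+1/\bar\xi}}}{\sqrt{\bar\xi}}.
\end{equation}
The second inequality is trivial if $\sqrt{\bar\xi}\,|\theta_*-v|\ge1$. Otherwise it
follows by inserting $y\ge1-\sqrt{\bar\xi}\,|\theta-v|$ and integrating. The first is an
equality only if $|y'|$ is constant, which is induced gravity up to a shift of $\theta$.
Thus, at fixed $\Delta\phi$, a small excursion requires a large coupling, and the excursion
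cannot fall faster than $\bar\xi^{-1/2}$.

\section{Single-field models with dimension-four couplings}
\label{sec:models}

We take $V$ to be a polynomial of degree at most four, and
\begin{equation}
F=\xi\theta^k,\qquad v=\xi^{-1/k},
\end{equation}
with $k=2$ (induced gravity) or $k=1$ (linear coupling).\footnote{For $k=1$, a shift of the
field turns $F$ into the Einstein--Hilbert term plus the dimension-three operator
$\theta R$.} The field rolls down from $\theta_*>v$, so that $F\ge1$ during inflation.

\medskip\noindent
\textbf{Main result.} \emph{Choose any}
\begin{equation}
\label{range}
A_s>0,\qquad 0.9\le n_s\le1,\qquad 0<r\le\tfrac14,\qquad N>0,
\end{equation}
\emph{and either description of the background in Eq.~(\ref{eom}).}
\begin{enumerate}
\item[(a)] \emph{Let $k=2$, and let $\xi>0$ satisfy $r\ge(12+2/\xi)(1-n_s)^2$. There is
exactly one admissible pair $(V,\theta_*)$ with these values of $A_s$, $n_s$, $r$ and $N$.
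Its potential is positive for all real $\theta\ne v$.}
\item[(b)] \emph{Let $k=1$. For all sufficiently large $\xi$ there is an admissible pair
with these values, with no further condition on $r$. Its potential is positive for
$0\le\theta\le\theta_*$, $\theta\neq v$.}
\item[(c)] \emph{In case (b), and in case (a) when $r>12(1-n_s)^2$, we have
$\theta_*=O(\xi^{-1/k})$ as $\xi\to\infty$. This is the optimal rate $\bar\xi^{-1/2}$.
Any tower of Planck-suppressed operators of the form (\ref{tower}) below changes
$\ln A_s$, $\ln r$, $n_s$, $\alpha_s$ and $N$ by $O(\theta_*)$, uniformly in its
coefficients.}
\end{enumerate}

We first construct a one-parameter family of potentials with the required spectra. We then
show that $N$ increases continuously from zero to infinity along this family.

\subsection{Quartic potentials}
\label{sec:quartic}

Define
\begin{equation}
z=1+t=\frac{\theta_*}{\theta},\qquad t_0=\frac{\theta_*}{v}-1,\qquad s=\frac{t}{t_0}.
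\end{equation}
The pivot is at $s=0$ and the vacuum at $s=1$. Every quartic $V$ with $V(\theta_*)>0$ can
be written as
\begin{equation}
\label{VQ}
V=\lambda\,\theta^4Q(t),\qquad U=U_*\frac{Q(t)}{z^j},\qquad
\lambda=U_*\xi^2\theta_*^{-j},\qquad j=4-2k,
\end{equation}
where $Q$ is a polynomial of degree at most four with $Q(0)=1$. Equation (\ref{frames})
becomes
\begin{equation}
\label{metric}
\left(\frac{d\phi}{d\ln z}\right)^2=\frac{3k^2}{2}+\frac{\theta^{2-k}}{\xi}.
\end{equation}
For $k=2$ this gives exactly $\phi=\beta\ln z$, with $\beta^2=6+1/\xi$. For $k=1$ we work
at first in the limit $\xi=\infty$, where $\phi=\beta\ln z$ with $\beta^2=3/2$. Finite
$\xi$ is restored in section \ref{sec:planck}. In both cases
\begin{equation}
P\equiv\beta f=j-z\,\frac{Q_t}{Q}.
\end{equation}

Write $Q=1-ut+\tfrac12qt^2+O(t^3)$. At the pivot, $P=j+u$ and $dP/d\ln z=u+u^2-q$. By
Eq.~(\ref{obs}), prescribing $A_s$, $r$ and $n_s$ is therefore equivalent to
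\begin{equation}
\label{match}
U_*=\tfrac32\pi^2rA_s,\qquad u=p-j,\qquad q=u+u^2+\tfrac12p^2-d,
\end{equation}
where $p=\beta\sqrt{r/8}$ and $d=\beta^2\delta/2$. The double zero at the vacuum fixes the
two remaining coefficients. With $X=ut_0$ and $Y=qt_0^2$,
\begin{equation}
\label{Q}
Q=(1-s)^2S(s),\qquad S=1+a_1s+a_2s^2,\qquad a_1=2-X,\qquad a_2=3-2X+\tfrac12Y.
\end{equation}
The only free parameter left is $t_0>0$. Differentiating, we obtain
\begin{equation}
\label{P}
P=j+\left(s+\frac1{t_0}\right)\frac{T(s)}{B(s)},
\end{equation}
with
\begin{align}
T&=2S-(1-s)S'=X+(X-Y)s+4a_2s^2,\\
B&=(1-s)S=1+(1-X)s+\left(1-X+\tfrac12Y\right)s^2-a_2s^3.
\end{align}
We need four properties of this family.

\medskip\noindent
\emph{(i) The potential is positive.}
For $k=2$, the condition on $r$ in (a) says that $p\ge d$. Hence
$q=p+\tfrac32p^2-d\ge\tfrac32p^2$, and
\begin{equation}
\label{k2}
X>0,\qquad Y\ge\tfrac32X^2\qquad(k=2).
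\end{equation}
Then $4a_2-a_1^2=8-4X-X^2+2Y\ge8-4X+2X^2>0$. So $S$ is positive definite, and $V$ vanishes
only at $v$. For $k=1$, the range (\ref{range}) gives $p<0.22$ and $d\le0.075$. Hence
$u=p-2<0$ and $q=2-3p+\tfrac32p^2-d>0$, that is,
\begin{equation}
\label{k1}
X<0,\qquad Y>0\qquad(k=1).
\end{equation}
Both $a_1$ and $a_2$ are then positive, and $S>0$ for $s\ge0$.

\medskip\noindent
\emph{(ii) At fixed $t\in(0,t_0)$, the slope decreases strictly with $t_0$.}
The polynomial $\partial Q/\partial t_0$ has a triple zero at $t=0$. Differentiating the
two vacuum conditions shows that it vanishes at $t=t_0$, with derivative
$-Q_{tt}(t_0)=-2S(1)/t_0^2$. Therefore
\begin{equation}
\label{dQ}
\frac{\partial Q}{\partial t_0}=\frac{2S(1)}{t_0}\,s^3(1-s),\qquad
\frac{\partial P}{\partial t_0}=-\frac{2S(1)\,z}{t_0^2}\,\frac{d}{ds}\frac{s^3}{B}.
\end{equation}
It is enough to show that $B/s^3$ increases with $\sigma=1/s$. Its derivative is
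\begin{equation}
3\sigma^2+2\sigma+1-(2\sigma+1)X+\tfrac12Y.
\end{equation}
This is positive under (\ref{k1}). Under (\ref{k2}), minimising over $X$ bounds it below by
$(5\sigma^2+2\sigma+2)/3>0$.

\medskip\noindent
\emph{(iii) The slope crosses $\sqrt2$ exactly once in $(0,t_0)$, with non-zero
derivative.}
Put $C=\sqrt2\beta-j$. The function $f-\sqrt2$ is a positive multiple of the cubic
$K=(s+1/t_0)T-CB=\sum_i\kappa_is^i$, where
\begin{align}
\kappa_0&=p-\sqrt2\beta, &
\kappa_1&=\kappa_0+(1+C)X-Y/t_0,\nonumber\\
\kappa_2&=X-Y+4a_2/t_0-C\left(1-X+\tfrac12Y\right), &
\kappa_3&=(4+C)a_2.
\end{align}
We have $K(0)<0$ and $K(1)=2(1+1/t_0)S(1)>0$. Hence $K$ has one or three roots in $(0,1)$,
counted with multiplicity. Suppose that it has three. Their reciprocals $\sigma_i$ are real
and exceed one, so $\sum\sigma_i>3$ and $(\sum\sigma_i)^2\ge3\sum_{i<l}\sigma_i\sigma_l$.
In terms of the coefficients,
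\begin{equation}
\label{newton}
\kappa_1>3|\kappa_0|,\qquad \kappa_1^2\ge3\kappa_0\kappa_2.
\end{equation}
For $k=1$ we have $1+C=\sqrt3-1>0$, so $\kappa_1<0$ and the first inequality fails.

For $k=2$, let $\gamma=1/C<0.3$ and $W=(1+\gamma)X$. Since $p/C=\sqrt r/4\le1/8$, we have
$|\kappa_0|\ge7C/8$ and $\kappa_1\le C(W-7/8)$. The first inequality in (\ref{newton}) then
forces $W>7/2$, and so $X>5/2$. It follows that
\begin{equation}
\frac{4a_2}{t_0}=\frac pX\,(12-8X+2Y)\le\frac{CY}{10}.
\end{equation}
Using (\ref{k2}) and $(1+\gamma)^2\le1+5\gamma/2$, we find
\begin{equation}
-\frac{\kappa_2}{C}\ge1-W+\left(\tfrac25+\gamma\right)Y\ge1-W+\tfrac35W^2>0.
\end{equation}
As $3|\kappa_0|>5C/2$, this gives
\begin{equation}
\frac{3\kappa_0\kappa_2-\kappa_1^2}{C^2}\ge
\tfrac52\left(1-W+\tfrac35W^2\right)-\left(W-\tfrac78\right)^2
=\tfrac12W^2-\tfrac34W+\tfrac{111}{64}>0,
\end{equation}
which contradicts the second inequality in (\ref{newton}).

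\medskip\noindent
\emph{(iv) As $t_0\to\infty$, the slope tends to a function $f_\infty<\sqrt2$, uniformly on
bounded intervals of $t\ge0$.}
By Eq.~(\ref{Q}), the coefficients of $t^3$ and $t^4$ tend to zero, so that
$Q\to Q_\infty=1-ut+\tfrac12qt^2$. For $k=2$, we have $Q_\infty\ge1-p^2/(2q)\ge2/3$ and
$(1+t)(p-qt)\le p+p^2/(4q)\le p+1/6$. Therefore
$P_\infty\le\tfrac32p+\tfrac14<\sqrt2\beta$. For $k=1$, we have $Q_\infty\ge1$, and every
coefficient of
\begin{equation}
Q_\infty\,(P_\infty-\sqrt2\beta)=\kappa_0+\left[(1+C)u-q\right]t
-\left(1+\tfrac12C\right)qt^2
\end{equation}
is negative.

\subsection{The number of e-folds}
\label{sec:efolds}

We now show that the admissible values of $t_0$ form an interval $(0,t_c)$, with
$t_c\le\infty$, which $N(t_0)$ maps bijectively onto $(0,\infty)$. The argument covers both
descriptions in Eq.~(\ref{eom}).

\medskip\noindent
\emph{Inflation cannot last until the vacuum.}
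While $0\le w\le\sqrt2$,
\begin{equation}
\label{Ubound}
U\ge\tfrac23\,U_*\,e^{-\sqrt2\,\phi}.
\end{equation}
In slow roll this follows from $d\ln U/d\phi=-w$. On the exact background it follows from
$d\ln H^2/d\phi=-w$ and $2H^2\le U\le3H^2$.

\medskip\noindent
\emph{The admissible set is open and $N$ is continuous.}
By continuous dependence on parameters, it suffices that $dw/dn>0$ at the end of inflation.
In slow roll this is property (iii). On the exact background,
$d(\sqrt2-w)/dn\ge-3(\sqrt2-w)$ as long as $f\le\sqrt2$. Thus $w$ can reach $\sqrt2$ only
strictly after the crossing found in (iii). There $f>\sqrt2$, so $dw/dn>0$.

\medskip\noindent
\emph{The admissible set is an interval on which $N$ increases strictly.}
Start from an admissible $t_0$ and lower it. By (ii), $f$ increases at every $\phi>0$. The
same is true of $w(\phi)$. In the exact case this follows by comparison, because the
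right-hand side of $dw/d\phi=(3-w^2/2)(f/w-1)$ increases with $f$. Hence $w$ stays positive
and reaches $\sqrt2$ at a smaller $\phi$, which by (\ref{Ubound}) lies before the new
vacuum. The new model is admissible, and $N=\int d\phi/w$ is smaller.

\medskip\noindent
\emph{Small $t_0$ is admissible, and $N\to0$ as $t_0\to0$.}
For small $t_0$, property (ii) gives $f(t;t_0)\ge f(t;1)\ge f_*/2$ on $[0,t_0)$. Then
$w\ge f_*/2$ during inflation, and $N\le2\beta\ln(1+t_0)/f_*$.

\medskip\noindent
\emph{$N\to\infty$ as $t_0\to t_c$.}
Suppose instead that $N$ increases to a finite limit $N_c$. Inflation then always ends at
some $\phi\le\sqrt2N_c$, at a point where $f\ge\sqrt2$. If $t_c=\infty$, this contradicts
(iv).

If $t_c$ is finite, Eq.~(\ref{Ubound}) confines the trajectories to a compact region away
from the zero of $U$. They converge to the trajectory of the model $t_0=t_c$, which has
$w\ge0$ on $[0,N_c]$ and $w(N_c)=\sqrt2$. A zero of $w$ on this trajectory would be an
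interior minimum, so Eq.~(\ref{eom}) would give $f=w=0$ there. This is an equilibrium, and
it cannot be reached in a finite number of e-folds. Hence $t_c$ is admissible, which
contradicts openness.

\medskip
Each $N>0$ is therefore attained at exactly one $t_0$. Every quartic potential with the
required vacuum and spectra belongs to the family (\ref{Q}), so this proves (a). It also
proves the analogue of (b) at $\xi=\infty$.

\subsection{Subplanckian fields and Planck-suppressed operators}
\label{sec:planck}

Admissible models are stable in the following sense. Take a compact interval of $z>0$ that
contains the inflationary trajectory in its interior and excludes the vacuum. Suppose that
$\ln U$ and $d\phi/d\ln z$, together with their first three derivatives, change by at most
$\varepsilon$ on this interval. By Gronwall's inequality, the trajectory changes by
$O(\varepsilon)$. Since $w$ has a positive minimum and crosses $\sqrt2$ with non-zero
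derivative, the model remains admissible for small $\varepsilon$. The number $N$ and the
observables (\ref{obs}) then change by $O(\varepsilon)$.

We apply this first to large but finite $\xi$. Let $t_\infty$ be the solution at
$\xi=\infty$, and choose admissible values $t_-<t_\infty<t_+$. They satisfy
$N(t_-)<N<N(t_+)$. For $t_0\in[t_-,t_+]$, the last term of Eq.~(\ref{metric}) is $1/\xi$ if
$k=2$ and $(1+t_0)/(\xi^2z)$ if $k=1$. Both tend to zero with all their derivatives. The
prescribed $r$ and $n_s$ are restored exactly by equally small changes of $u$ and $q$,
because $f_*$ is affine in $u$ and $f_{\phi*}$ is affine in $q$, with non-zero
coefficients.

For large $\xi$, the whole interval $[t_-,t_+]$ therefore remains admissible, and the two
inequalities persist. The intermediate value theorem gives a model with exactly $N$
e-folds, which proves (b). For either $k$ it also gives
\begin{equation}
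\label{small}
\frac{\theta}{\sqrt F}\le\theta\le\theta_*\le(1+t_+)\,\xi^{-1/k}
\end{equation}
between the pivot and the vacuum. The field is thus small compared with both the present
and the local Planck mass. Since $\bar\xi=\xi$ for $k=2$ and $\bar\xi=\xi^2/4$ for $k=1$,
Eq.~(\ref{small}) attains the rate allowed by (\ref{lower}). The models with $k=2$ also
saturate the bound on $\ell$ exactly.

Next, keeping $\theta_*$ fixed, we add the operators
\begin{equation}
\label{tower}
F\to\xi\theta^k\,[1+b_1(\theta)],\qquad
(\partial\theta)^2\to[1+b_2(\theta)](\partial\theta)^2,\qquad
V\to V+\lambda\,\theta^4\,b_3(\theta),
\end{equation}
where $b_i=\sum_{m\ge1}b_{im}\theta^m$ are arbitrary series with $|b_{im}|\le1$. For large
$\xi$, both $\xi$ and $\lambda$ exceed one. Equation (\ref{tower}) then includes all towers
with coefficients of order one in Planck units, and also those enhanced by the large
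couplings. The Einstein-frame functions become
\begin{equation}
U=U_*\frac{Q+b_3}{z^j(1+b_1)^2},\qquad
\left(\frac{d\phi}{d\ln z}\right)^2=\frac32\left(k+\frac{\theta b_1'}{1+b_1}\right)^2
+\frac{\theta^{2-k}}{\xi}\,\frac{1+b_2}{1+b_1}.
\end{equation}
The $l$-th derivative of $b_i$ with respect to $\ln z$ is bounded by
$\sum_mm^l(\theta_*/z)^m=O(\theta_*)$, whatever the coefficients are. The stability
statement applies with $\varepsilon=O(\theta_*)$, and this completes the proof of
(c).\footnote{The minimum of $Q$ is non-degenerate, so it survives with an energy of order
$\theta_*U_*$. The usual retuning of the cosmological constant adds a term
$O(\theta_*)\,z^4$ to $Q$, which the same estimate covers.}

The large values of $\xi$ and $\lambda$ do not signal strong coupling. The reason is the
one given in Ref.~\cite{GL} for the symmetry-breaking potential. For $k=2$, the
Einstein-frame theory is exactly a canonical scalar with potential
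$U_*Q(e^{\phi/\beta}-1)$. The coefficients of $Q$ stay bounded as $\xi\to\infty$, so the
$m$-point vertices are bounded by a constant times $U_*(4/\sqrt6)^m$ between the pivot and
the vacuum. No positive power of $\xi$ appears in them.

\subsection{Running and explicit examples}
\label{sec:running}

The running was not prescribed, so it is a prediction. For $k=2$, let
$c=(4-3X+Y)/t_0^3$, which is minus the coefficient of $t^3$ in $Q$. Equation (\ref{obs})
gives
\begin{equation}
\label{alpha}
\beta^4\alpha_s=4p^2+9p^3+6p^4-pd\,(6+8p)-12\,pc.
\end{equation}
Here $c$ is positive by (\ref{k2}), and it decreases with $t_0$ by (\ref{dQ}). We now show
that every model in (a) with
\begin{equation}
0.96\le n_s\le0.975,\qquad r\le0.036,\qquad \xi\ge100,\qquad
N\ge50\ \ \text{(slow-roll count)}
\end{equation}
satisfies
\begin{equation}
\label{runbound}
-4\times10^{-3}<\alpha_s<2\times10^{-3}.
\end{equation}

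In this window $0.075\le d\le p\le0.165$, and $h\equiv p-q=d-\tfrac32p^2$ lies in
$[0,0.12]$. Consider the member $t_0=4$ of the family. For it,
\begin{equation}
\tfrac14T=p\,(1-3s)+4hs\,(1-2s)+3s^2\ge0.06+2s^2\ge0.06\,(1+2t^2).
\end{equation}
The first inequality is affine in $(p,h)$, so it only has to be checked at the four
corners. There the differences are $0.015-0.225s+s^2$, $0.105-0.495s+s^2$,
$0.015+0.255s+0.04s^2$ and $0.105-0.015s+0.04s^2$, all positive on $[0,1]$. We also have
$a_2=3-8h>2$, so that $B\le1+s+s^2-2s^3\le1+0.3\,t$. Hence
\begin{equation}
N(4)=\beta^2\int\frac{dt}{zP}\le\frac{6.01}{0.06}
\int_0^\infty\frac{(1+0.3\,t)\,dt}{(1+t)^2(1+2t^2)}<49,
\end{equation}
since the last integral equals
\begin{equation}
0.7\left(\frac13-\frac{2\ln2}{9}+\frac{\pi}{9\sqrt2}\right)
+0.1\left(\frac{\pi}{\sqrt2}-\frac{\ln2}{2}\right)<0.486.
\end{equation}
Thus $N\ge50$ requires $t_0>4$, and so $0<c<(1-3p+4q)/16$. Inserting this in
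(\ref{alpha}) and using $0.075\le d\le p$, we get
\begin{equation}
-p\left(\tfrac34+\tfrac72p^2\right)<\beta^4\alpha_s<p\left(6p^3+9p^2+3.4\,p-0.45\right).
\end{equation}
With $p\le0.165$ and $\beta^4\ge36$, this gives (\ref{runbound}).

Two examples at large $\xi$, both with $\theta_*=11v$, are
\begin{center}
\begin{tabular}{c|cccc}
$V/(\theta-v)^2\ \propto$ & $\quad n_s\quad$ & $\quad r\quad$ & $\quad N\quad$ & $\alpha_s$\\
\hline
$29\,\theta^2-14\,v\theta+165\,v^2$ & $0.970$ & $0.030$ & $51$ & $+2.8\times10^{-4}$\\
$93\,\theta^2+44\,v\theta+363\,v^2$ & $0.975$ & $0.013$ & $55$ & $-2.1\times10^{-4}$
\end{tabular}
\end{center}
They follow from Eq.~(\ref{Q}) with $(X,Y)=(3/2,\,75/8)$ and $(1,4)$. The slow-roll value
of $N$ is an elementary integral. In the second case, for instance,
\begin{equation}
N=6\int_0^{s_e}\frac{(1+2s^2-3s^3)\,ds}{(s+\frac1{10})^2\,(1-3s+12s^2)},
\end{equation}
where $s_e\simeq0.674$ is the root of $K$. For $\xi=10^6$, both models start the observable
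part of inflation at $\theta_*=0.011$. The Einstein-frame field travels about five Planck
masses.

\section{Conclusions}
\label{sec:concl}

We have asked whether the proposal of Ref.~\cite{BV} can be realised without fixing
infinitely many couplings, and we have found that it can. A general quartic potential
(section \ref{sec:quartic}) matches any amplitude, tilt and tensor-to-scalar ratio in the
range (\ref{range}). Its one remaining parameter provides any number of e-folds (section
\ref{sec:efolds}). The coupling $\xi$ stays free. Increasing it shrinks the field at the
optimal rate and makes the Planck-suppressed operators harmless (section
\ref{sec:planck}). For $r>12(1-n_s)^2$, induced gravity suffices and the potential is
non-negative and unique. Its running is automatically small in the observationally
relevant window of section \ref{sec:running}.

The Einstein-frame excursion still obeys the Lyth bound. As in Ref.~\cite{BV}, the physical
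assumption is that corrections from quantum gravity are organised in powers of the
Jordan-frame field. We have not included operators with more than two derivatives, or loops
of other fields. For the linear coupling, which covers the smaller values of $r$, we have
not bounded the running or fixed the sign of $V$ beyond $\theta_*$.

Within this setting, a detection of tensor modes at any level now allowed would be
compatible with a single subplanckian field whose Lagrangian contains no operator of
dimension higher than four.

\end{document}
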